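\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lap}{\mathcal L}
\newcommand{\Sn}{\overline{S}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Weighted sums of Gaussian mixtures: minimal Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskenazis and Gavalakis asked which unit vectors of weights minimize the Fisher information of a weighted sum of $n$ i.i.d.\ Gaussian mixtures. We prove that for every mixture with a finite sixth moment, equal weights are optimal as soon as $n$ is large enough, and that no lower moment suffices. For fixed $n\geq2$, on the other hand, no vector is optimal for all mixtures, and equal weights can miss the minimum by an arbitrarily large factor. Finally, for symmetric P\'olya frequency laws, such as the Laplace, logistic and hyperbolic secant distributions, we show that the Fisher information is a Schur convex function of the squared weights for every $n$.
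\end{abstract}

\maketitle

\section{Introduction}

The Fisher information of a random variable $X$ with a locally absolutely continuous density $f$ is
$$I(X)=\int_{\{f>0\}} \frac{f'(x)^2}{f(x)}\diff x=\E\psi(X)^2,$$
where $\psi=-f'/f$ is the \emph{score} of $X$. If there is no such density, then $I(X)=\infty$. Given independent copies $X_1,X_2,\ldots$ of $X$ and a unit vector $a\in\R^n$, we write
$$X_a=\sum_{i=1}^n a_iX_i \qquad\mbox{and}\qquad \overline X_n=\frac{X_1+\cdots+X_n}{\sqrt n}.$$
By Stam's inequality \cite{Sta59}, $I(X_a)$ is largest when $a$ is a coordinate vector. Much less is known about its smallest value. Artstein, Ball, Barthe and Naor \cite{ABBN04} proved that $I(\overline X_n)$ is nonincreasing in $n$, and precise asymptotics of this sequence were found by Bobkov, Chistyakov and G\"otze \cite{BCG14}, but neither result decides whether $I(\overline X_n)\leq I(X_a)$ for all unit vectors $a\in\R^n$. This article is about that problem for the following class of laws.

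\begin{definition}
A Gaussian mixture is a random variable distributed as $\sqrt V Z$, where $Z$ is standard Gaussian and $V>0$ is independent of $Z$. If $V$ takes $m$ values, we say that the mixture has $m$ components.
\end{definition}

For Gaussian mixtures the corresponding problem for Shannon entropy was solved by Eskenazis, Nayar and Tkocz \cite{ENT18}: equal weights maximize the entropy of $X_a$, for every mixture and every $n$. Eskenazis and Gavalakis posed the problem for Fisher information.

\begin{question}[\cite{EG24}]\label{q:main}
Let $X$ be a Gaussian mixture. Which unit vectors $a\in\R^n$ minimize $I(X_a)$?
\end{question}

They obtained the estimates
\begin{equation}\label{eq:EG}
\frac1{\E V}\leq I(X_a)\leq \E\Big(\sum_{i=1}^n a_i^2V_i\Big)^{-1},
\end{equation}
where the $V_i$ are independent copies of $V$. The left-hand side of \eqref{eq:EG} does not depend on $a$ and the right-hand side is smallest for equal weights, which makes these the natural candidate. We will see that the candidate is wrong in general, and we will determine the moment assumption under which it is right for all long sums.

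\subsection{Long sums}
A density with finite Fisher information is bounded. Hence Question \ref{q:main} is void unless some weighted sum of copies of $X$ has a bounded density. Our main result is the following.

\begin{theorem}\label{thm:long}
Let $X$ be a Gaussian mixture with $\E X^6<\infty$ which is not Gaussian, and suppose that some weighted sum of independent copies of $X$ has a bounded density. Then there exists $n_0$ such that for every $n\geq n_0$ and every unit vector $a\in\R^n$,
\begin{equation}\label{eq:main}
I\Big(\frac{X_1+\cdots+X_n}{\sqrt n}\Big)\leq I\Big(\sum_{i=1}^n a_iX_i\Big),
\end{equation}
with equality only if $|a_1|=\cdots=|a_n|$.
\end{theorem}

The theorem applies, for instance, to the densities proportional to $e^{-|x|^p}$ with $0<p<2$ and to Student's laws with more than six degrees of freedom. The sixth moment cannot be replaced by any lower one.

\begin{theorem}\label{thm:sharp}
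There exists a Gaussian mixture $X$ with $I(X)<\infty$ and $\E|X|^q<\infty$ for all $0<q<6$ such that, for infinitely many $n$, inequality \eqref{eq:main} fails for some unit vector $a\in\R^n$.
\end{theorem}

Theorem \ref{thm:long} is proven in Section \ref{sec:long} and Theorem \ref{thm:sharp} in Section \ref{sec:counter}.

\subsection{Sums of fixed length}
For $v,w\in\R^n$ we write $v\preceq w$, and say that $w$ majorizes $v$, if $v$ is a convex combination of permutations of $w$ (see \cite{MO79}). The entropy of $X_a$ is monotone with respect to majorization of the squared weights \cite{ENT18}. For Fisher information, not a single comparison between two sums of the same length holds for all mixtures. Call two vectors \emph{equivalent} if they differ only by the order and the signs of their coordinates.

\begin{theorem}\label{thm:none}
Let $a,b\in\R^n$ be inequivalent unit vectors such that $a$ has at most as many nonzero coordinates as $b$. Then there exists a Gaussian mixture $X$ with at most three components for which $I(X_a)>I(X_b)$.
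\end{theorem}

In particular, for each $n\geq2$ there is no vector which answers Question \ref{q:main} for all Gaussian mixtures at once, and $n_0$ in Theorem \ref{thm:long} has to depend on $X$. By \cite{ABBN04}, the assumption on the number of nonzero coordinates cannot be dropped. Equal weights are not even optimal up to a constant.

\begin{proposition}\label{prop:ratio}
For every $n\geq2$ and $K>0$ there exist a Gaussian mixture $X$ with two components and a unit vector $a\in\R^n$ such that $I(\overline X_n)>K\, I(X_a)$.
\end{proposition}

These examples rest on the fact that a narrow Gaussian component loses part of its Fisher information when a wide component is placed underneath it. Unequal weights can raise the wide part of the density near the origin and so increase the loss. The details are given in Section \ref{sec:counter}.

\subsection{P\'olya frequency laws}
We say that $X$ has a \emph{symmetric P\'olya frequency law} if
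\begin{equation}\label{eq:PF}
\E e^{itX}=e^{-\sigma t^2/2}\prod_{j=1}^\infty\frac1{1+c_jt^2},\qquad\mbox{where } \sigma,c_j\geq0 \ \mbox{ and } \ 0<\sigma+\sum_{j=1}^\infty c_j<\infty.
\end{equation}
The name comes from Schoenberg's description \cite{Sch51} of totally positive convolution kernels. Such an $X$ is a Gaussian mixture with $V=\sigma+2\sum_j c_j\mathcal E_j$, where the $\mathcal E_j$ are i.i.d.\ standard exponential random variables. A single nonzero $c_j$ gives the Laplace law, while $c_j=j^{-2}$ and $c_j=(2j-1)^{-2}$ give the logistic and the hyperbolic secant law (in all three cases $\sigma=0$). In this class Question \ref{q:main} has the expected answer for every $n$.

\begin{theorem}\label{thm:PF}
Let $X$ have a symmetric P\'olya frequency law and let $a,b\in\R^n$ be unit vectors. Then
\begin{equation}\label{eq:schur}
(a_1^2,\ldots,a_n^2)\preceq(b_1^2,\ldots,b_n^2)\ \Longrightarrow\ I(X_a)\leq I(X_b).
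\end{equation}
The last inequality is strict unless $X$ is Gaussian or $a$ and $b$ are equivalent. In particular, \eqref{eq:main} holds for every $n$.
\end{theorem}

The proof, which occupies Section \ref{sec:PF}, depends on the concavity of the scores of these laws on the positive half-line. It leaves the following case of short sums open.

\begin{question}
Does \eqref{eq:schur} hold for every log-concave Gaussian mixture, in particular for the densities proportional to $e^{-|x|^p}$ with $1<p<2$?
\end{question}

\section{The score of a Gaussian mixture}\label{sec:prelim}

Throughout, $c$ and $C$ denote positive constants which may change from line to line. They may depend on the laws that have been fixed, but not on $n$ or on the weights. We write $\varphi_s$ for the centered Gaussian density of variance $s$, and $\varphi=\varphi_1$.

As in \cite{ENT18}, conditioning on the variances shows that $X_a$ is distributed as $\sqrt{S_a}Z$, where
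$$S_a=\sum_{i=1}^n a_i^2V_i.$$
For a positive random variable $S$ independent of $Z$, the density of $Y=\sqrt SZ$ is $f_S=\E\varphi_S$. Its score at $x\neq0$ equals $x\theta_S(x)$, where
\begin{equation}\label{eq:theta}
\theta_S(x)=\frac{\E S^{-1}\varphi_S(x)}{f_S(x)}=\E\big[S^{-1}\,\big|\,Y=x\big].
\end{equation}
The derivative of $\theta_S$ with respect to $x^2$ is $-\frac12\mathrm{Var}(S^{-1}|Y=x)$, so $\theta_S$ is nonincreasing in $|x|$. Jensen's inequality gives $I(Y)\leq\E Y^2S^{-2}=\E S^{-1}$, which is the upper bound in \eqref{eq:EG}.

Put $\eta_S=1-\theta_S$. By \eqref{eq:theta} we have $\E Y^2\theta_S(Y)=1$. Hence, if $\E S=1$ and $I(Y)<\infty$, then
\begin{equation}\label{eq:excess}
I(Y)=1+\E Y^2\eta_S(Y)^2.
\end{equation}
We will estimate $\eta_S$ through the formula
\begin{equation}\label{eq:k}
\eta_S(x)=\frac{\E k(S,x)}{R_S(x)},\qquad\mbox{where}\quad k(s,x)=\Big(1-\frac1s\Big)\frac{\varphi_s(x)}{\varphi(x)}\quad\mbox{and}\quad R_S=\frac{f_S}{\varphi}.
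\end{equation}
Differentiation shows that
\begin{equation}\label{eq:kTaylor}
k(1,x)=0,\qquad \partial_sk(1,x)=1,\qquad \partial_s^2k(1,x)=x^2-3,
\end{equation}
and that for $0\leq j\leq3$ and $s$ in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{eq:kbound}
|\partial_s^jk(s,x)|+\Big|\partial_s^j\frac{\varphi_s(x)}{\varphi(x)}\Big|\leq C(1+x^2)^j\exp\Big(\frac{x^2(s-1)}{2s}\Big).
\end{equation}
The next three lemmas will be needed for the counterexamples.

\begin{lemma}\label{lem:bounded}
Suppose that $V$ takes finitely many values and $\E V=1$. Let $a$ be a unit vector and $v=\sum_ia_i^4$. Then $I(X_a)=1+O(v^2)$ and
$$|\eta_{S_a}(x)|\leq Cv(1+x^4)\ \mbox{ for all }x,\qquad |R_{S_a}(x)-1|\leq Cv(1+x^4)\ \mbox{ if }vx^4\leq1.$$
\end{lemma}

\begin{proof}
Write $S=S_a$. By Hoeffding's inequality $\PP(|S-1|>t)\leq2e^{-ct^2/v}$, so $\E(S-1)^2e^{Cx^2|S-1|}=O(v)$ uniformly in the range $vx^4\leq1$. In this range Taylor's formula, $\E S=1$ and \eqref{eq:kbound} give
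$$|R_S(x)-1|+|\E k(S,x)|\leq Cv(1+x^4).$$
The estimate for $\eta_S$ follows from \eqref{eq:k} when $v(1+x^4)$ is below a small constant, and otherwise from the boundedness of $\eta_S$. Since $\E X_a^{10}\leq C$, the first claim follows from \eqref{eq:excess}.
\end{proof}

\begin{lemma}\label{lem:near}
Let $V$ take the values $1\pm\e$ with equal probabilities and fix a unit vector $a$. Then
$$I(X_a)=1+\Big(\frac32+o(1)\Big)\e^4\Big(\sum_ia_i^4\Big)^2\qquad\mbox{as }\e\to0.$$
\end{lemma}

\begin{proof}
Write $S=S_a$ and $v=\sum_ia_i^4$, so that $|S-1|\leq\e$ and $\mathrm{Var}\,S=\e^2v$. For $\e\leq1/10$, by \eqref{eq:kTaylor} and \eqref{eq:kbound},
$$\E k(S,x)=\tfrac12\e^2v(x^2-3)+O(\e^3e^{x^2/8}).$$
Moreover, $R_S(x)\geq ce^{-x^2/18}$ and $R_S(x)\to1$. By \eqref{eq:excess} and dominated convergence,
$$\frac{I(X_a)-1}{\e^4}=\int_\R x^2\Big(\frac{\E k(S,x)}{\e^2}\Big)^2\frac{\varphi(x)}{R_S(x)}\diff x\longrightarrow\frac{v^2}4\,\E Z^2(Z^2-3)^2=\frac32v^2,$$
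as claimed.
\end{proof}

\begin{lemma}\label{lem:cont}
For a fixed unit vector $a$, the quantity $I(X_a)$ depends continuously on the law of $V$, in the total variation metric on the probability measures on $[1,\infty)$.
\end{lemma}

\begin{proof}
Here $S=S_a\geq1$. Along a convergent sequence of laws the functions $f_S$, $f_S'$ and $x\mapsto x^2\E S^{-1}\varphi_S(x)$ converge pointwise. The last of these always has integral $1$, and it dominates $(f_S')^2/f_S=x^2\theta_S^2f_S$ because $\theta_S\leq1$. The generalized dominated convergence theorem finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

We will bound $I(X_a)$ from below by the expectation of a function of $S_a$, obtained by inserting the score of $\overline X_n$ into a variational formula. The same device is used for entropy in \cite{ENT18} (see also \cite{Yu08}), where the resulting function is concave on the whole half-line. Our function need not be convex. We show that it has curvature of order $1/n$ near $1$, and that the rest of the half-line contributes less than this.

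We normalize $\E V=1$. The assumptions then give $\E V^3<\infty$ and $\nu:=\mathrm{Var}\,V>0$. Let $\Sn=(V_1+\cdots+V_n)/n$. All statements in this section are meant for sufficiently large $n$. We will use Rosenthal's inequality \cite{Ros70}: for $p\geq2$ and independent centered $\xi_i$,
$$\E\Big|\sum_i\xi_i\Big|^p\leq C_p\Big(\sum_i\E\xi_i^2\Big)^{p/2}+C_p\sum_i\E|\xi_i|^p.$$
In particular, denoting by $|d|$ the Euclidean norm of $d\in\R^n$, we have
\begin{equation}\label{eq:third}
\E\Big|\sum_{i=1}^nd_i(V_i-1)\Big|^3\leq C|d|^3.
\end{equation}
We first collect some tail estimates. The first half of (ii) is classical, see \cite{BK65}.

\begin{lemma}\label{lem:tails}
Fix $\delta\in(0,1)$ and $p\geq0$.
\begin{enumerate}
\item[(i)] The moments $\E\Sn^{-p}$ are bounded, and $\E[\Sn^{-p};\,\Sn<1-\delta]$ decays exponentially in $n$.
\item[(ii)] We have $\PP(\Sn>1+\delta)=o(n^{-2})$ and $\E[V_1^2(1+\Sn^{-2});\,|\Sn-1|>\delta]=o(n^{-1})$.
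\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in\R^m$ be a unit vector such that $X_b$ has a bounded density. Letting $x\to0$ in $f_{S_b}(x)$ we see that $\E S_b^{-1/2}<\infty$, and hence $\PP(V\leq t)^m\leq\PP(S_b\leq t)\leq C\sqrt t$. Thus $\E V^{-\gamma}<\infty$ for $\gamma=1/(4m)$. For $n\geq p/\gamma$, the AM-GM inequality and Jensen's inequality give
$$\E\Sn^{-p}\leq(\E V^{-p/n})^n\leq(\E V^{-\gamma})^{p/\gamma}.$$
Since $V>0$, Chernoff's bound shows that $\PP(\Sn<1-\delta)$ decays exponentially, and (i) follows from the Cauchy--Schwarz inequality.

Next, truncate the $V_i$ at level $n$ and apply Rosenthal's inequality with exponent $6$. This yields
$$\PP(\Sn>1+\delta)\leq n\PP(V>n)+\frac{C}{(\delta n)^6}\big(n^3+n\E[V^6;V\leq n]\big)=o(n^{-2}),$$
because $\E V^3<\infty$ implies $\PP(V>n)=o(n^{-3})$ and $\E[V^6;V\leq n]=o(n^3)$. Consequently,
$$\E[V_1^2;\,\Sn>1+\delta]\leq\E\Big[V^2;\,V>\frac{\delta n}2\Big]+\E V^2\cdot\PP\Big(\frac{V_2+\cdots+V_n}n>1+\frac\delta2\Big)=o(n^{-1}).$$
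On the event $\{\Sn<1-\delta\}$ we have $V_1\leq n$, so its contribution is exponentially small by (i).
\end{proof}

From now on we write $\theta=\theta_{\Sn}$, $\eta=\eta_{\Sn}$ and $R=R_{\Sn}$. By Lemma \ref{lem:tails}(i) these functions are finite and continuous on all of $\R$.

\begin{lemma}\label{lem:eta}
The function $\eta$ has the following properties.
\begin{enumerate}
\item[(i)] For all $x$ we have $|\eta(x)|\leq Cn^{-1}e^{x^2/4}$ and $-C/n\leq\eta(x)\leq1$.
\item[(ii)] For every fixed $x\neq0$ we have $n\eta(x)\to\frac\nu2(x^2-3)$.
\item[(iii)] If $x^2\leq4\log n$, then $\eta(x)\leq2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the central limit theorem, $R(x)\geq2^{-1/2}\PP(1\leq\Sn\leq2)\geq c$ for all $x$. By the law of large numbers, $R(x)\to1$ for $x\neq0$. We split the numerator in \eqref{eq:k} into three parts.

By \eqref{eq:third}, $\E|\Sn-1|^3=O(n^{-3/2})$. Therefore restricting to the event $\{|\Sn-1|\leq1/2\}$ changes the first two moments of $\Sn-1$ by $O(n^{-3/2})$, and \eqref{eq:kTaylor}, \eqref{eq:kbound} give
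$$\E\big[k(\Sn,x);\,|\Sn-1|\leq\tfrac12\big]=\frac{\nu}{2n}(x^2-3)+O(n^{-3/2}e^{x^2/4}).$$
For $s<1/2$ we have $|k(s,x)|\leq s^{-3/2}$, so the contribution of $\{\Sn<1/2\}$ is exponentially small, uniformly in $x$. Finally, the contribution of $\{\Sn>3/2\}$ to $\eta(x)$ lies between $0$ and
$$\omega(x):=\frac{\E[\varphi_{\Sn}(x);\,\Sn>3/2]}{f_{\Sn}(x)}\leq Ce^{x^2/2}\,\PP(\Sn>\tfrac32)=o(n^{-2})e^{x^2/2}.$$
As $\omega\leq1$, we also have $\omega(x)\leq\sqrt{\omega(x)}\leq o(n^{-1})e^{x^2/4}$. This proves (ii) and the first estimate in (i). The second one follows since $\eta(0)\leq\eta(x)\leq1$. For (iii), note that $1-1/s\leq1/3$ when $s\leq3/2$. Hence $\eta\leq1/3+\omega$, and $\omega=o(1)$ uniformly in the range $x^2\leq4\log n$.
\end{proof}

For $s>0$ define
\begin{equation}\label{eq:Gamma}
\Gamma(s)=\E Z^2\Big(2(s-1)\eta(\sqrt sZ)-s\,\eta(\sqrt sZ)^2\Big)=\int_\R x^2\Big(2\Big(1-\frac1s\Big)\eta(x)-\eta(x)^2\Big)\varphi_s(x)\diff x.
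\end{equation}
We claim that for every unit vector $a\in\R^n$,
\begin{equation}\label{eq:var}
I(X_a)\geq1+\E\Gamma(S_a)\qquad\mbox{and}\qquad I(\overline X_n)=1+\E\Gamma(\Sn).
\end{equation}
Indeed, let $S=S_a$ and $Y=\sqrt SZ$, and assume that $I(Y)<\infty$. Expanding $\E Y^2(\theta_S(Y)-\theta(Y))^2\geq0$ and using \eqref{eq:theta}, we get
$$I(Y)\geq\E Z^2\big(2\theta(Y)-S\theta(Y)^2\big)=\E\big(2-S+\Gamma(S)\big),$$
with equality when $S=\Sn$. Since $\E S=1$, this is \eqref{eq:var}. The next lemma is our substitute for the convexity of $\Gamma$.

\begin{lemma}\label{lem:Bregman}
Let $B(s,t)=\Gamma(s)-\Gamma(t)-\Gamma'(t)(s-t)$. For all $s,t>0$,
\begin{equation}\label{eq:Bregman}
nB(s,t)\geq2\nu(s-t)^2-C|s-t|^3-Cn(s-t)^2(1+t^{-2}){\bf1}_{|t-1|>1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the integral in \eqref{eq:Gamma} and using $|\eta|\leq1$ and $|\partial_s^j\varphi_s(x)|\leq Cs^{-j}(1+x^2/s)^j\varphi_s(x)$, we find that for $j=0,1,2$,
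$$|\Gamma^{(j)}(s)|\leq Cs^{-j}(1+s)\,\E(1+Z^6)|\eta(\sqrt sZ)|.$$
By Lemma \ref{lem:eta}(i), it follows that
\begin{equation}\label{eq:Gammabounds}
|\Gamma^{(j)}(s)|\leq Cs^{-j}(1+s)\ \mbox{ for all }s>0,\qquad|\Gamma^{(j)}(s)|\leq\frac{Cs^{-j}}n\ \mbox{ for }s\leq\frac32.
\end{equation}
For $s\in[1/2,3/2]$, the second derivatives in $s$ of $\varphi_s(x)$ and $(1-1/s)\varphi_s(x)$ are bounded by $C(1+x^4)e^{-x^2/3}$. Both $n\eta$ and $n\eta^2$ are bounded by $Ce^{x^2/4}$, and they converge almost everywhere to $\frac\nu2(x^2-3)$ and $0$ respectively. Thus, by dominated convergence,
\begin{equation}\label{eq:curvature}
n\Gamma''(s)\longrightarrow\frac{\mathrm d^2}{\mathrm ds^2}\int_\R\nu x^2(x^2-3)\Big(1-\frac1s\Big)\varphi_s(x)\diff x=\frac{\mathrm d^2}{\mathrm ds^2}\,3\nu(s-1)^2=6\nu,
\end{equation}
uniformly on $[1/2,3/2]$.

We now show that
\begin{equation}\label{eq:Gammalower}
\Gamma(s)\geq-\frac{C(1+s)}n\qquad\mbox{for all }s>0.
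\end{equation}
For $s\leq3/2$ this is contained in \eqref{eq:Gammabounds}. Let $s>3/2$ and consider the expression $\eta\cdot(2(s-1)-s\eta)$ appearing in \eqref{eq:Gamma}. It is at least $-Cs/n$ where $\eta<0$, it is nonnegative where $0\leq\eta\leq2/3$, and it is at least $-(2-s)_+$ where $2/3<\eta\leq1$. The last region matters only for $s<2$. By Lemma \ref{lem:eta}(iii), it then lowers $\Gamma(s)$ by at most
$$(2-s)\,\E\Big[Z^2;\,Z^2>\frac{4\log n}s\Big]\leq C(2-s)\sqrt{\log n}\;n^{-2/s}\leq\frac{C\sqrt{\log n}}n\,(2-s)\,n^{-(2-s)/2}\leq\frac Cn.$$
This proves \eqref{eq:Gammalower}.

Suppose that $|t-1|\leq1/4$. If $|s-t|\leq1/4$, then \eqref{eq:Bregman} follows from \eqref{eq:curvature}. If $|s-t|>1/4$, then \eqref{eq:Gammabounds} and \eqref{eq:Gammalower} give $nB(s,t)\geq-C|s-t|$, which implies \eqref{eq:Bregman} after increasing $C$.

For $|t-1|>1/4$ it is enough to check that $|B(s,t)|\leq C(s-t)^2(1+t^{-2})$. When $s\geq t/2$ this follows from the first bound in \eqref{eq:Gammabounds} with $j=2$. When $s<t/2$, the same bound with $j=0,1$ gives $|B(s,t)|\leq C(1+t)$, whereas $(s-t)^2(1+t^{-2})\geq(1+t^2)/4$.
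\end{proof}

\noindent{\it Proof of Theorem \ref{thm:long}.}
Let $a\in\R^n$ be a unit vector. Put $d_i=a_i^2-1/n$ and $\Delta=S_a-\Sn=\sum_id_i(V_i-1)$, and suppose that $d\neq0$. Conditionally on $\Sn$ the $V_i$ are exchangeable, and $\sum_id_i=0$. Therefore
$$\E[\Delta\,|\,\Sn]=0\qquad\mbox{and}\qquad\E[\Delta^2\,|\,\Sn]=|d|^2\,\E[V_1^2-V_1V_2\,|\,\Sn]\leq|d|^2\,\E[V_1^2\,|\,\Sn].$$
The random variable $\Gamma'(\Sn)\Delta$ is integrable by \eqref{eq:Gammabounds} and Lemma \ref{lem:tails}(i), so it has mean zero. Combining \eqref{eq:var}, Lemma \ref{lem:Bregman}, \eqref{eq:third} and $\E\Delta^2=\nu|d|^2$, we obtain
$$n\big(I(X_a)-I(\overline X_n)\big)\geq n\E B(S_a,\Sn)\geq|d|^2\Big(2\nu^2-C|d|-Cn\,\E\big[V_1^2(1+\Sn^{-2});\,|\Sn-1|>\tfrac14\big]\Big).$$
The last term in the parentheses does not depend on $a$ and tends to zero by Lemma \ref{lem:tails}(ii). Hence there is $\e>0$ such that, for all large $n$, we have $I(X_a)>I(\overline X_n)$ whenever $0<|d|\leq\e$.

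If $|d|>\e$, then $\sum_ia_i^4=|d|^2+1/n>\e^2$, and we use a moment bound of the type found in \cite{Jar84}. Let $S=S_a$ and $Y=\sqrt SZ$, and assume that $I(Y)<\infty$. By \eqref{eq:theta},
$$\E Y^4\eta_S(Y)=3\E S^2-3\E S=3\nu\sum_{i=1}^na_i^4.$$
Also $\E Y^6=15\E S^3\leq15\E V^3$. By \eqref{eq:excess} and the Cauchy--Schwarz inequality,
$$I(X_a)\geq1+\frac{(\E Y^4\eta_S(Y))^2}{\E Y^6}\geq1+\frac{3\nu^2\e^4}{5\E V^3}.$$
On the other hand, $I(\overline X_n)\leq\E\Sn^{-1}$, which tends to $1$ by the law of large numbers and Lemma \ref{lem:tails}(i). So strict inequality holds in this case too, once $n$ is large.
\hfill$\Box$

\section{Counterexamples}\label{sec:counter}

For a positive smooth function $u$, not necessarily of integral one, put $J(u)=\int_\R(u')^2/u$. This functional is homogeneous of degree one and satisfies
\begin{equation}\label{eq:defect}
J(u)+J(g)-J(u+g)=\int_\R\frac{ug}{u+g}\Big(\frac{u'}u-\frac{g'}g\Big)^2\geq0.
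\end{equation}
We need the size of the right-hand side when $u$ is close to a multiple of $\varphi$ and $g$ is low and flat. In the following lemma all objects depend on a parameter tending to infinity.

\begin{lemma}\label{lem:overlap}
Let $u=Pf_S$ and $g=Qf_T$, where $P,Q\in(0,1]$ and $P$ is bounded away from zero. Suppose that $\beta:=g(0)\to0$, put $r=\sqrt{2\log(1/\beta)}$, and assume that
\begin{enumerate}
\item[(i)] $S$ takes values in a fixed compact subset of $(0,\infty)$, and for each fixed $K$ we have $R_S\to1$ and $\theta_S\to1$ uniformly on $[-Kr,Kr]$;
\item[(ii)] $T\geq\tau$ almost surely, where $\tau/r^2\to\infty$.
\end{enumerate}
Then
$$J(u+g)=J(u)+J(g)-\Big(\frac23+o(1)\Big)\beta r^3.$$
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:defect} equals $x^2(\theta_S-\theta_T)^2ug/(u+g)$. Here $\theta_S\leq C$, $0\leq\theta_T\leq1/\tau$ and $\beta e^{-x^2/(2\tau)}\leq g(x)\leq\beta$. For $|x|\leq r-1$ we have $g(x)=(1+o(1))\beta$ and $u(x)\geq c\varphi(r-1)\geq c\beta e^r$. So on this interval the integrand is $(1+o(1))\beta x^2$, uniformly in $x$, and its integral is $(\frac23+o(1))\beta r^3$.

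For $|x|>Kr$ the integrand is at most $Cx^2u(x)\leq Cx^2e^{-cx^2}$. This range contributes $o(\beta)$ if $K$ is a large enough constant. Finally, for $r-1<|x|\leq Kr$ the integrand is at most $Cx^2\min\{\beta,e^{-x^2/2}\}$, and this range contributes $O(\beta r^2)$.
\end{proof}

\begin{lemma}\label{lem:twoscale}
Fix $p\in(0,1)$, a positive random variable $W$ with finitely many values, and a unit vector $a\in\R^n$ with no zero coordinates. Let $V$ be equal to $1$ with probability $p$ and distributed as $M^2W$ otherwise. Then, as $M\to\infty$,
$$I(X_a)=p^n-\Big(\frac4{3\sqrt\pi}\,D_p(a)+o(1)\Big)\frac{(\log M)^{3/2}}M,$$
where, for independent copies $W_i$ of $W$,
$$D_p(a)=\sum_{\varnothing\neq A\subseteq\{1,\ldots,n\}}p^{n-|A|}(1-p)^{|A|}\,\E\Big(\sum_{i\in A}a_i^2W_i\Big)^{-1/2}.$$
\end{lemma}

\begin{proof}
The density of $X_a$ is $u+g$, where $u=p^n\varphi$ comes from the event that all $V_i$ equal $1$. Outside this event $S_a\geq cM^2$, so $J(g)=O(M^{-2})$. Moreover, $\sqrt{2\pi}Mg(0)\to D_p(a)$. Now apply Lemma \ref{lem:overlap} with $S=1$ and $r=(1+o(1))\sqrt{2\log M}$.
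\end{proof}

\noindent{\it Proof of Theorem \ref{thm:none}.}
Discard the zero coordinates of $a$ and $b$. If $a$ is now shorter than $b$, it suffices to take $W=1$, $p=1/2$ and $M$ large in Lemma \ref{lem:twoscale}. We may therefore assume that both vectors have $n$ nonzero coordinates. Write $m_j(a)=\sum_ia_i^{2j}$. If $m_2(a)>m_2(b)$, the conclusion follows from Lemma \ref{lem:near}.

Suppose that $m_2(a)\leq m_2(b)$. Power sums determine a multiset, so there is a smallest $\ell$ with $m_\ell(a)\neq m_\ell(b)$, and $\ell\geq2$. Let $W=1+\e\xi$, where $\xi$ is a nonconstant $\{0,1\}$-valued random variable with cumulants $\kappa_j$. The $j$-th cumulant of $\sum_ia_i^2\xi_i$ is $\kappa_jm_j(a)$. Thus the moments of $\sum_ib_i^2\xi_i$ and $\sum_ia_i^2\xi_i$ agree up to order $\ell-1$, and those of order $\ell$ differ by $\kappa_\ell(m_\ell(b)-m_\ell(a))$. The binomial series now gives
\begin{equation}\label{eq:binomial}
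\E\Big(\sum_{i=1}^nb_i^2W_i\Big)^{-1/2}-\E\Big(\sum_{i=1}^na_i^2W_i\Big)^{-1/2}=\binom{-1/2}{\ell}\kappa_\ell\big(m_\ell(b)-m_\ell(a)\big)\e^\ell+O(\e^{\ell+1}).
\end{equation}
If $\ell=2$, the leading coefficient is positive. If $\ell\geq3$, we can make it positive by the choice of $\xi$. Indeed, when $\PP(\xi=1)=e^t/(1+e^t)$ we have $\kappa_\ell=\Lambda^{(\ell)}(t)$, where $\Lambda(t)=\log(1+e^t)$. The function $\Lambda^{(\ell-1)}$ tends to zero at $\pm\infty$ without vanishing identically, so its derivative takes both signs.

Fix $\xi$ and $\e>0$ for which \eqref{eq:binomial} is positive. This quantity is the limit of $D_p(b)-D_p(a)$ as $p\to0$, so $D_p(b)>D_p(a)$ for some $p\in(0,1)$. By Lemma \ref{lem:twoscale}, $I(X_a)>I(X_b)$ for large $M$.
\hfill$\Box$

\medskip

\noindent{\it Proof of Proposition \ref{prop:ratio}.}
Fix $p\in(0,1/2]$, and let $V$ equal $1$ with probability $p$ and $M^2$ otherwise. By Lemma \ref{lem:twoscale}, $I(\overline X_n)\to p^n$ as $M\to\infty$. Put $s=p^{-4/3}$ and, for $M^2>s$, choose the unit vector $a$ with $a_1^2=(s-1)/(M^2-1)$ and $a_2=\cdots=a_n$. The density of $X_a$ is $u+v+g$, where
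$$u=p^n\varphi,\qquad v=p^{n-1}(1-p)\varphi_s,$$
and $g$ comes from the event that $V_i=M^2$ for some $i\geq2$. We have $J(g)\leq(a_2M)^{-2}\to0$. Since $\varphi\leq\sqrt s\,\varphi_s$,
$$J(u+v)\leq2\int_\R\frac{(u')^2}v+2J(v)\leq4p^{n+1}\sqrt s+\frac{2p^{n-1}}s=6p^{n+1/3}.$$
By \eqref{eq:defect}, $\liminf_{M\to\infty}I(\overline X_n)/I(X_a)\geq p^{-1/3}/6$, which exceeds $K$ for small $p$.
\hfill$\Box$

\medskip

\noindent{\it Proof of Theorem \ref{thm:sharp}.}
Let us call the law of $V$ \emph{$n$-bad} if \eqref{eq:main} fails for some unit vector in $\R^n$. We first show that every finitely supported law can be made $n$-bad by adding one light atom.

Let $V'$ be a positive random variable with finitely many values and mean $1$, and let $0<q<6$. Choose $\alpha\in(0,1/2)$ with $2\alpha+q(\frac12+\alpha)<3$. For a large even $n$ put
$$\e=n^{-3+2\alpha},\qquad M=n^{1/2+\alpha},$$
so that $\e M^q\to0$. Let $V$ be equal to $M^2$ with probability $\e$ and distributed as $V'$ otherwise. We claim that this law is $n$-bad.

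Consider a unit vector $a$ with $\frac1{2n}\leq a_i^2\leq\frac3{2n}$ for all $i$, and set $\lambda(a)=n^{-3/2}\sum_i|a_i|^{-1}$. Write the density of $X_a$ as $u+g$, where $u$ comes from the event that no $V_i$ equals $M^2$. By Lemma \ref{lem:bounded}, $J(u)=(1-\e)^n+O(n^{-2})$. The complementary event has probability at most $n\e$, and on it $S_a\geq\tau:=n^{2\alpha}/2$. Hence $J(g)\leq n\e/\tau=2n^{-2}$. Separating the cases in which one or several of the $V_i$ equal $M^2$, we get
$$\sqrt{2\pi}\,g(0)=\e(1-\e)^{n-1}\sum_{i=1}^n\big(a_i^2M^2+O(1)\big)^{-1/2}+O\big((n\e)^2n^{-\alpha}\big)=\big(\lambda(a)+o(1)\big)n^{\alpha-2}.$$
Thus $r^2=(4-2\alpha+o(1))\log n$ in Lemma \ref{lem:overlap}. Its assumption (ii) is then clear, and (i) follows from Lemma \ref{lem:bounded}. We conclude that
$$I(X_a)=(1-\e)^n-\big(c_\alpha\lambda(a)+o(1)\big)n^{\alpha-2}(\log n)^{3/2},$$
where $c_\alpha>0$ depends only on $\alpha$. Equal weights have $\lambda(a)=1$. If half of the $a_i^2$ equal $\frac1{2n}$ and the others equal $\frac3{2n}$, then $\lambda(a)=(\sqrt2+\sqrt{2/3})/2>1$. This proves the claim. By scaling, the assumption $\E V'=1$ can be dropped at the cost of multiplying $M$ by a constant.

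We now iterate. Start from $\mu_0=\delta_1$ and use the claim to define
$$\mu_j=(1-\e_j)\mu_{j-1}+\e_j\delta_{M_j^2},\qquad M_j\geq1,\qquad\e_jM_j^{6-1/j}\leq2^{-j},$$
so that $\mu_j$ is $n_j$-bad and $n_1<n_2<\cdots$. By Lemma \ref{lem:cont}, there is $\rho_j>0$ such that every law on $[1,\infty)$ within total variation distance $\rho_j$ of $\mu_j$ is $n_j$-bad. Taking $n_j$ large enough, we may also require that $\e_j\leq2^{-j}\rho_i$ for all $i<j$. Then $\mu_j$ converges in total variation to a law on $[1,\infty)$ which is $n_j$-bad for every $j$. If $V$ has this law, then $I(X)\leq\E V^{-1}\leq1$ and $\E V^{q/2}\leq1+\sum_j\e_jM_j^q<\infty$ for every $0<q<6$.
\hfill$\Box$

\section{Schur convexity for P\'olya frequency laws}\label{sec:PF}

Let $\Lap,\Lap_1,\Lap_2,\ldots$ be independent random variables with density $\frac12e^{-|x|}$. For $w>0$ we denote by $\ell_w$ the density of $\sqrt w\Lap$, whose Fourier transform is $(1+wt^2)^{-1}$. We will use two standard properties of Fisher information (see \cite{BCG14}): it does not increase when an independent summand is added, and it is lower semicontinuous with respect to convergence in distribution.

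Call a function $\psi:\R\to\R$ \emph{S-shaped} if it is odd, nondecreasing, and concave on $[0,\infty)$. If such a $\psi$ is of class $C^1$, then $\psi'$ is even, nonnegative and nonincreasing on $[0,\infty)$.

\begin{lemma}\label{lem:Sshaped}
Let $g$ be an even density which is the convolution of a Gaussian density $\varphi_\sigma$ with a probability measure. If the score of $g$ is S-shaped, then so is the score of $f=g*\ell_w$.
\end{lemma}

\begin{proof}
Denote the scores of $g$ and $f$ by $\chi$ and $\psi$; both are smooth and odd. As a convolution of log-concave densities, $f$ is log-concave. As a convolution with $\varphi_\sigma$, it has the property that $e^{x^2/(2\sigma)}f(x)$ is log-convex. Therefore $0\leq\psi'\leq1/\sigma$. It remains to prove that $u:=\psi''$ is nonpositive on $[0,\infty)$.

We first show that $r:=g/f$ is nonincreasing on $[0,\infty)$. For $x,y\geq0$,
$$g(x)\,\partial_x\frac{g(x-y)+g(x+y)}{g(x)}=g(x-y)\int_0^y\chi'(x-t)\diff t-g(x+y)\int_0^y\chi'(x+t)\diff t\geq0,$$
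since $g$ and $\chi'$ are even, nonnegative and nonincreasing on $[0,\infty)$. Integrating against $\ell_w(y)$ over $y>0$ shows that $f/g$ is nondecreasing on $[0,\infty)$, as claimed.

Let $\rho=\log r$, so that $\rho'=\psi-\chi$. On $[0,\infty)$ we thus have $\rho'\leq0$ and $\rho'''\geq u$. The equation $f-wf''=g$ can be written as $r=1+w(\psi'-\psi^2)$. Differentiating it twice and three times, we get
\begin{equation}\label{eq:ODE}
wu'=r''+2w\big((\psi')^2+\psi u\big),\qquad wu''=r'''+2w(3\psi'u+\psi u').
\end{equation}
Suppose that $u(x_1)>0$ for some $x_1>0$. Since $\psi'$ is bounded, there is $x_2>x_1$ with $u(x_2)<u(x_1)$. As $u(0)=0$, the function $u$ has a positive local maximum at a point of $(0,x_2)$. At that point $u'=0$, so $r''\leq0$ by the first identity in \eqref{eq:ODE}, and hence
$$r'''=r\rho'''+3\rho'r''-2r(\rho')^3\geq ru>0.$$
The second identity in \eqref{eq:ODE} now gives $u''>0$, which is impossible at a local maximum.
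\end{proof}

\begin{lemma}\label{lem:H}
Let $U$ have an even density $f$ which is nonincreasing on $[0,\infty)$, and let $\psi\in C^1(\R)$ be S-shaped. Then the function
$$H(y)=\frac{\E\big(\psi(U+y)-\psi(U)\big)^2}{y^2},\qquad y\neq0,$$
is even, and nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have
$$H(y)=\int_0^1\!\!\int_0^1\!\!\int_\R f(x)\,\psi'(x+sy)\,\psi'(x+ty)\diff x\diff s\diff t.$$
The superlevel sets of $f$ and $\psi'$ are symmetric intervals. By the layer cake representation and monotone convergence, it suffices to consider the length of the set
$$\{x:\ |x|\leq\alpha,\ |x+sy|\leq\beta,\ |x+ty|\leq\gamma\}$$
as a function of $y$. This length is the positive part of
$$\min\{\alpha,\beta-sy,\gamma-ty\}+\min\{\alpha,\beta+sy,\gamma+ty\},$$
which is an even concave function of $y$ and therefore nonincreasing on $[0,\infty)$.
\end{proof}

\begin{proposition}\label{prop:pair}
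Let $Y$ be independent of $\Lap_1,\Lap_2$, and suppose that $Y$ is either zero or has a symmetric P\'olya frequency law. Put
$$F(w_1,w_2)=I\big(Y+\sqrt{w_1}\Lap_1+\sqrt{w_2}\Lap_2\big).$$
Then for every $w>0$ the function $t\mapsto F(w+t,w-t)$ is finite and strictly increasing on $[0,w]$.
\end{proposition}

\begin{proof}
Finiteness follows from $F(w_1,w_2)\leq I(\sqrt{w_1}\Lap_1)=1/w_1$. Let $w_1\geq w_2>0$, and let $f$ and $\psi$ be the density and the score of $U=Y+\sqrt{w_1}\Lap_1+\sqrt{w_2}\Lap_2$. The characteristic function of $U$ decays at least like the inverse fourth power, so $f\in C^2(\R)$. Since $|\ell_{w_1}'|=\ell_{w_1}/\sqrt{w_1}$ almost everywhere, we have $f>0$ and $|\psi|\leq1/\sqrt{w_1}$.

The score $\psi$ is S-shaped. To see this, replace $\sigma$ by $\sigma+1/m$ in the representation \eqref{eq:PF} of $Y$ (with all parameters zero if $Y=0$) and keep only $m$ factors of the product. By repeated use of Lemma \ref{lem:Sshaped}, the corresponding approximations $f_m$ of $f$ have S-shaped scores. By Fourier inversion and dominated convergence, $f_m\to f$ and $f_m'\to f'$ pointwise, and being S-shaped is preserved under pointwise limits.

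Fourier inversion also shows that $f$ and $f'$ are continuously differentiable in $(w_1,w_2)$, with
$$\partial_{w_i}f=\frac{f*\ell_{w_i}-f}{w_i},\qquad\partial_{w_i}f'=\frac{f'*\ell_{w_i}-f'}{w_i}.$$
Thus $\partial_{w_i}\big((f')^2/f\big)=-2\psi\,\partial_{w_i}f'-\psi^2\partial_{w_i}f$, and the $L_1$ norm of this function is locally bounded in $(w_1,w_2)\in(0,\infty)^2$. For every $y\neq0$,
$$\int_\R\big(-2\psi(x)f'(x-y)-\psi(x)^2f(x-y)\big)\diff x=\E\big(2\psi(U+y)\psi(U)-\psi(U+y)^2\big)=I(U)-y^2H(y),$$
where $H$ is as in Lemma \ref{lem:H}, while for $y=0$ the integral equals $I(U)$. Averaging over $y=\sqrt{w_i}\Lap$, we arrive at
\begin{equation}\label{eq:derivative}
\int_\R(\partial_{w_1}-\partial_{w_2})\frac{(f')^2}f\diff x=\E\Lap^2\big(H(\sqrt{w_2}\Lap)-H(\sqrt{w_1}\Lap)\big).
\end{equation}
By Lemma \ref{lem:H}, the random variable on the right-hand side is nonnegative. If its expectation were zero for some $w_1>w_2$, then the continuous function $H$ would be invariant under dilation by $\sqrt{w_1/w_2}$. But $H(y)\to0$ as $y\to\infty$, because $\psi$ is bounded. So $H$ would vanish and $\psi$ would be constant, which is absurd. Integrating \eqref{eq:derivative} along the segment $(w+t,w-t)$ and using Fubini's theorem, we conclude that $t\mapsto F(w+t,w-t)$ is strictly increasing on $[0,w)$.

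To include the endpoint, let $\lambda^2=(w+t)/(2w)$, where $0\leq t<w$. For every $c\geq0$ the function
$$\frac{1+\lambda^2c\xi^2}{1+c\xi^2}=\lambda^2+\frac{1-\lambda^2}{1+c\xi^2}$$
is a characteristic function of the variable $\xi$. Hence, by \eqref{eq:PF}, $Y$ is distributed as the sum of $\lambda Y$ and an independent random variable. It follows that
$$F(w+t,w-t)\leq I\big(\lambda Y+\lambda\sqrt{2w}\Lap_1\big)=\lambda^{-2}F(2w,0).$$
Letting $t\to w$ completes the proof.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:PF}.}
If $X$ is Gaussian or $a$ and $b$ are equivalent, then $X_a$ and $X_b$ have the same law. So assume that $c_1>0$ and that $a$ and $b$ are inequivalent. Up to a permutation, $(a_i^2)$ can be reached from $(b_i^2)$ in finitely many steps, each of which moves two coordinates strictly closer to each other and keeps their sum (see \cite[Chapter~2]{MO79}). It is enough to treat one such step, say for the first two coordinates.

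By \eqref{eq:PF}, $X_b$ is distributed as
$$U_0=\sqrt\sigma Z+\sum_{j=1}^\infty\sqrt{c_j}\sum_{i=1}^n|b_i|\Lap_{ij},$$
where the $\Lap_{ij}$ are independent copies of $\Lap$, independent of $Z$. Let $U_m$ be obtained from $U_0$ by replacing $b$ with $a$ in the terms with $j\leq m$. Then $U_{m-1}$ and $U_m$ differ only in the coefficients of $\Lap_{1m}$ and $\Lap_{2m}$, and the sum of their remaining terms is zero or has a symmetric P\'olya frequency law. Proposition \ref{prop:pair} gives
$$I(X_b)=I(U_0)>I(U_1)\geq I(U_2)\geq\cdots.$$
Since $U_m$ converges in distribution to $X_a$, lower semicontinuity yields $I(X_a)\leq I(U_1)<I(X_b)$.
\hfill$\Box$

\begin{remark}
The same argument applies when an independent Gaussian noise $\sqrt tZ$ is added to both sums. The minimal mean square error in estimating $X_a$ from $X_a+\sqrt tZ$ equals $t-t^2I(X_a+\sqrt tZ)$. Therefore, for symmetric P\'olya frequency laws, this error is a Schur concave function of $(a_1^2,\ldots,a_n^2)$ at every noise level $t>0$.
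\end{remark}

\end{document}
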